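\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\qed}{\hfill \ensuremath{\square}}
\newcommand{\pf}{\noindent {\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ge}{\epsilon}
\newcommand{\Gl}{\lambda}
\newcommand{\Gs}{\sigma}
\newcommand{\GD}{\Delta}
\newcommand{\GO}{\Omega}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ol}{\overline}
\def\Ba{{\bf a}}
\def\Bc{{\bf c}}
\def\Be{{\bf e}}
\def\Bp{{\bf p}}
\def\Bx{{\bf x}}
\def\By{{\bf y}}
\def\Bz{{\bf z}}

\begin{document}

\title{An elementary proof of the estimates for the field excited by an emitter between two closely located spherical inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
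\maketitle

\begin{abstract}
Kang and Yun showed that two perfectly conducting unit balls at distance $\Ge$ can enhance the field of a dipole emitter placed between them by the factor $(\sqrt{\Ge}|\log \Ge|)^{-1}$. We give a short and self-contained proof of their estimates. One local lemma, proved by the maximum principle, controls both the field of the emitter and the field due to the potential gap, and Green's formula gives the size of the gap. Neither image charges nor earlier estimates for narrow regions are needed. The proof allows a wider range of locations of the emitter and yields the leading term of the enhanced field.
\end{abstract}

\section{Introduction and statements of results}

This paper concerns the field of a dipole emitter located between two nearly touching spherical conductors. Kang and Yun estimated such fields for inclusions of a bow-tie shape \cite{KY2}, for disks \cite{KY3}, and for balls \cite{KY}. Our aim is a simpler proof of the results of \cite{KY}, and we refer to these three papers for the physical background.

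Let $B_R(\Bx)$ be the open ball in $\Rbb^3$ of radius $R$ about $\Bx$, let $B_R=B_R(0)$, and let $\Be_1,\Be_2,\Be_3$ be the standard basis. The inclusions and their exterior are
$$
D_j=B_1(\Bc_j), \quad \Bc_j=(-1)^j(1+\Ge/2)\Be_1 \quad (j=1,2), \qquad \GO=\Rbb^3\setminus\ol{D_1\cup D_2}.
$$
The emitter is located at $\Bp=(0,0,p)$ and its direction is a unit vector $\Ba$. We always assume $0<\Ge\le 1/2$ and $|p|\le 1/2$. The potential $u$ solves
\beq\label{main}
\begin{cases}
\GD u=\Ba\cdot\nabla\delta_\Bp &\mbox{in } \GO,\\
u=\mbox{constant} &\mbox{on } \p D_j,\ j=1,2,\\
\displaystyle\int_{\p D_j}\p_\nu u\,dS=0, & j=1,2,\\
u(\Bx)=O(|\Bx|^{-2}) &\mbox{as } |\Bx|\to\infty,
\end{cases}
\eeq
where $\nu$ is the unit normal pointing out of $\GO$, and the two constants are among the unknowns. Without inclusions the solution would be $\Ba\cdot\nabla\Ncal_\Bp$, where $\Ncal_\Bp(\Bx)=-(4\pi|\Bx-\Bp|)^{-1}$, and its gradient has size $|\Bx-\Bp|^{-3}$. The question is how far $|\nabla u|$ can exceed this.

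Throughout the paper we write
$$
L=|\log\Ge|,\qquad \eta=\Ge+|\Bp|^2,\qquad \rho=|\Bx-\Bp|,
$$
and $\Bx$ is a point of $\GO\setminus\{\Bp\}$. The notation $X\lesssim Y$ means that $X$ is at most an absolute constant times $Y$, and $X\simeq Y$ means $X\lesssim Y\lesssim X$. The main result concerns the direction in which enhancement occurs.

\begin{thm}\label{thm100}
Let $u$ solve \eqref{main} with $\Ba=\Be_1$. There are positive constants $A$, $\Ge_0$, $C_0$ and $C$ such that the following hold whenever $\Ge\le\Ge_0$ and $|p|\le C_0L^{-1}$.
\begin{itemize}
\item[\rm (i)] If $0<\rho\le C\eta$, then $|\nabla u(\Bx)|\simeq\rho^{-3}$.
\item[\rm (ii)] If $C\eta\le\rho\le C^{-1}\eta L$, then
$$
|\nabla u(\Bx)|\lesssim \frac{1}{\rho^3}\exp\Big(-\frac{A\rho}{\eta}\Big)+\frac{1}{\eta^2L}.
$$
\item[\rm (iii)] If $C^{-1}\eta L\le\rho\le C$, then
$$
|\nabla u(\Bx)|\simeq\frac{1}{\eta L(\Ge+|\Bx|^2)}.
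$$
\item[\rm (iv)] If $\rho\ge C^{-1}\eta L$, then
$$
|\nabla u(\Bx)|\lesssim\frac{1}{\eta L(|\Bx|^2+|\Bx|^3)}.
$$
\end{itemize}
\end{thm}

In \cite[Theorem 1.1]{KY} the same estimates are stated for $|p|\le C_0L^{-2}$, with (iii) for $C^{-1}\eta L\le\rho\le L^{-2}$ and (iv) for $\rho\ge L^{-2}$. For such $p$ and small $\Ge$ we have $C^{-1}\eta L\le L^{-2}\le C$, so that theorem is contained in Theorem \ref{thm100}. In the region (iii) the proof also gives the leading term:
\beq\label{leading}
\nabla u(\Bx)=\frac{\Be_1+O(L^{-1}+|\Bx|)}{\pi\eta L(\Ge+|\Bx|^2)}.
\eeq
For $p=\sqrt\Ge$, for instance, $|\nabla u(0)|$ is asymptotic to $(2\pi\Ge^2L)^{-1}$, while the emitter alone produces a field of size $\Ge^{-3/2}$. The ratio is of order $(\sqrt\Ge L)^{-1}$. For a smooth background field the corresponding factor is $(\Ge L)^{-1}$ \cite{BLY}.

In the other two directions there is no enhancement. The next two results are Theorems 1.2 and 1.3 of \cite{KY}, and they need only a few additional lines. Put
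$$
E_A(\Bx)=\exp\left(-\frac{A\rho}{(\sqrt\Ge+|\Bp|)\rho+\eta}\right).
$$

\begin{thm}\label{thm010}
Let $u$ solve \eqref{main} with $\Ba=\Be_2$. There are positive constants $A$ and $C$ such that
\begin{itemize}
\item[\rm (i)] $|\nabla u(\Bx)|\simeq\rho^{-3}$ if $0<\rho\le C\eta$;
\item[\rm (ii)] $|\nabla u(\Bx)|\lesssim\rho^{-3}E_A(\Bx)$ for all $\Bx\in\GO\setminus\{\Bp\}$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm001}
Let $u$ solve \eqref{main} with $\Ba=\Be_3$. There are positive constants $A$ and $C$ such that
\begin{itemize}
\item[\rm (i)] $|\nabla u(\Bx)|\simeq\rho^{-3}$ if $0<\rho\le C\eta$;
\item[\rm (ii)] $|\nabla u(\Bx)|\lesssim\rho^{-3}E_A(\Bx)+\exp\big(-A/(\sqrt\Ge+|\Bx|)\big)$ if $|\Bx|<4$;
\item[\rm (iii)] $|\nabla u(\Bx)|\lesssim|\Bx|^{-3}$ if $|\Bx|\ge4$.
\end{itemize}
\end{thm}

The proof in \cite{KY}, the only earlier one we know, splits $u$ into a part due to the potential gap and a remainder. It treats the first part through the infinite series of image charges of \cite{LY} and the analysis of that series in \cite{KLY}. It treats the remainder through a Kelvin transform centered at the emitter and the estimates of \cite{BLY,LBLY}. We keep the splitting, and the argument near the emitter, but replace all of these tools by Lemma \ref{lem:key}. Applied to the remainder, the lemma gives exponential decay. Applied to the difference between the capacity potential and an explicit rational function, it gives the field in the gap from above and below, and with it the potential gap. Only textbook facts on the Laplace equation are used without proof.

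Several ingredients have precedents. The closest is the recent work of Chen \cite{Chen} on convex inclusions in two dimensions. There the remainder is estimated by the classical Phragm\'en--Lindel\"of barrier $\cos\cdot\cosh$, followed by the maximum principle outside a small disk, and our Proposition \ref{prop:r} is a three-dimensional version of that argument. For the other part, Chen relies on earlier two-dimensional results on the singular function, and notes that they do not carry over to three dimensions. Here the same barrier, with a quadratic term added, handles that part too. Potentials with prescribed constant boundary values are used to decompose the solution in \cite{BLY}. Comparing them with an explicit profile across the gap goes back to Keller \cite{Keller} and is carried out for general inclusions in \cite{LLY}. Computing the potential gap by Green's formula is an idea of Yun \cite{Y}, used for emitters in \cite{KY3,Chen}.

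\section{Decomposition of the solution}\label{sec:decom}

Let $h$ and $k$ be the harmonic functions in $\GO$ which tend to $0$ at infinity and satisfy
$$
h=(-1)^j,\qquad k=1\qquad\mbox{on }\p D_j,\ j=1,2.
$$
Then $|h|\le1$ and $0\le k\le 1$. The function $h$ is odd in $x_1$, so $h=O(|\Bx|^{-2})$ at infinity, and $k$ is even in $x_1$ and in $x_2$. Since $u$ is constant on each sphere, there are numbers $\Gl$ and $\mu$ such that
\beq\label{decom}
u=\Gl h+\mu k+r,\qquad r=0\ \mbox{ on }\p\GO.
\eeq
The remainder $r$ satisfies $\GD r=\Ba\cdot\nabla\delta_\Bp$ and tends to $0$ at infinity.

For $g=h$ or $g=k$, the flux conditions in \eqref{main} give $\int_{\p\GO}g\,\p_\nu u\,dS=0$. Green's formula therefore reads
$$
\Ba\cdot\nabla g(\Bp)=\int_{\p\GO}u\,\p_\nu g\,dS=\int_{\p\GO}(\Gl h+\mu k)\,\p_\nu g\,dS.
$$
The mixed terms vanish by parity in $x_1$, and so
\beq\label{coeff}
\Gl=\frac{\Ba\cdot\nabla h(\Bp)}{\int_\GO|\nabla h|^2},\qquad
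\mu=\frac{\Ba\cdot\nabla k(\Bp)}{\int_\GO|\nabla k|^2}.
\eeq
Again by parity, $\nabla h(\Bp)$ is parallel to $\Be_1$ and $\nabla k(\Bp)$ is parallel to $\Be_3$. Thus $\mu=0$ if $\Ba=\Be_1$, $\Gl=\mu=0$ if $\Ba=\Be_2$, and $\Gl=0$ if $\Ba=\Be_3$.

\section{A local estimate in the narrow region}

The geometry is encoded in the function
$$
\Gs(\Bx)=\big(\Ge+\Ge^2/4+|\Bx|^2\big)^{1/2}.
$$
It is Lipschitz with constant $1$, and $\sqrt\eta\le\Gs(\Bp)\le\frac32\sqrt\eta$. Since $|\Bx-\Bc_j|^2-1=\Gs^2-(-1)^j(2+\Ge)x_1$, we have
\beq\label{geom}
\GO=\{(2+\Ge)|x_1|<\Gs^2\},\qquad
\mbox{dist}(\Bp,\p\GO)=\sqrt{1+\Gs(\Bp)^2}-1\ge\eta/3.
\eeq

We recall two standard estimates. The first is the interior estimate \cite[Theorem 3.9]{GT}: if $w$ is $C^2$ in $B_R(\Bx)$, then
\beq\label{interior}
|\nabla w(\Bx)|\lesssim R^{-1}\sup_{B_R(\Bx)}|w|+R\sup_{B_R(\Bx)}|\GD w|.
\eeq
For the second, let $w$ be harmonic in $\{|\Bx|\ge3\}$ with $w=O(|\Bx|^{-2})$ at infinity. Then
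\beq\label{exterior}
|\nabla w(\Bx)|\lesssim|\Bx|^{-3}\max_{\p B_3}|w|\qquad\mbox{for }|\Bx|\ge4.
\eeq
Indeed, the decay forces $w$ to have mean zero on $\p B_3$. So we may subtract $(12\pi|\Bx|)^{-1}$ from the exterior Poisson kernel $(|\Bx|^2-9)/(12\pi|\Bx-\By|^3)$, after which its gradient in $\Bx$ is $O(|\Bx|^{-3})$.

In the next two lemmas, $\Bx$ is any point of $\GO$, $U=\GO\cap B_R(\Bx)$, and $w\in C^2(U)\cap C(\ol U)$ vanishes on $\p\GO\cap\ol U$. We put
$$
S=\sup_U|w|,\qquad F=\sup_U|\GD w|.
$$
The first lemma is the usual boundary version of \eqref{interior}. We include the proof to show that the constant does not depend on the width of the gap.

\begin{lem}\label{lem:bdry}
If $R\le4$, then $|\nabla w(\Bx)|\lesssim R^{-1}S+RF$.
\end{lem}

\pf
Let $t=R/4\le1$ and $d=\mbox{dist}(\Bx,\p\GO)$. If $d\ge t$, use \eqref{interior} in $B_t(\Bx)$. Otherwise take a ball $B_t(\Bz)\subset D_1\cup D_2$ touching $\p\GO$ at a point nearest to $\Bx$, and set
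$$
\beta(\By)=(2S+8t^2F)\big(1-t^2|\By-\Bz|^{-2}\big).
$$
In $\GO\cap B_{2t}(\Bz)\subset U$ we have $\beta\ge0$ and $-\GD\beta\ge F$, while $\beta\ge S$ for $|\By-\Bz|\ge2t$. Hence $|w|\le\beta$ in $U$ by the maximum principle. In $B_d(\Bx)$ we have $|\By-\Bz|\le t+2d$, so $|w|\lesssim(S+t^2F)d/t$ there. Now use \eqref{interior} in $B_d(\Bx)$. \qed

\medskip
The thinness of the gap improves both terms of this bound.

\begin{lem}\label{lem:key}
If $|\Bx|\le4$ and $R\le\Gs(\Bx)/2$, then
$$
R^{-1}|w(\Bx)|+|\nabla w(\Bx)|\lesssim R^{-1}\exp\Big(-\frac{R}{8\Gs(\Bx)^2}\Big)S+\Gs(\Bx)^2F.
$$
\end{lem}

\pf
Let $H=2\Gs(\Bx)^2$, and note that $R\le4$. If $R\le H$, the claim follows from Lemma \ref{lem:bdry}, so let $R>H$. Since $\Gs\le\frac32\Gs(\Bx)$ on $\ol U$, \eqref{geom} shows that $\ol U$ lies in the slab $|y_1|\le H$, where $\cos(y_1/H)\ge1/2$. The function
$$
b(\By)=4Se^{1-R/(2H)}\cos\frac{y_1}{H}\Big(\cosh\frac{y_2-x_2}{H}+\cosh\frac{y_3-x_3}{H}\Big)+\frac F2\,(H^2-y_1^2)
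$$
is nonnegative in the slab, and $-\GD b=F$. On $\ol U\cap\p B_R(\Bx)$ one of $|y_2-x_2|$ and $|y_3-x_3|$ is at least $R/2-H$, so $b\ge S$ there. By the maximum principle, $|w|\le b$ in $U$. In particular, $|w|\lesssim e^{-R/(2H)}S+H^2F$ in $\GO\cap B_H(\Bx)$. Lemma \ref{lem:bdry}, with radius $H$, now gives
$$
H^{-1}|w(\Bx)|+|\nabla w(\Bx)|\lesssim H^{-1}e^{-R/(2H)}S+HF.
$$
The claim follows since $R^{-1}\le H^{-1}$ and $H^{-1}e^{-R/(4H)}\lesssim R^{-1}$. \qed

\section{Proof of Theorem \ref{thm100}}

We apply Lemma \ref{lem:key} first to $r$ and then to $h$ minus an explicit profile.

\subsection{Estimates for $r$}

In this subsection $\Ba$ is any unit vector. The function $r-\Ba\cdot\nabla\Ncal_\Bp$ is harmonic in $\GO$ and tends to $0$ at infinity. By \eqref{geom} it is $O(\eta^{-2})$ on $\p\GO$. Hence
\beq\label{rough}
|r-\Ba\cdot\nabla\Ncal_\Bp|\lesssim\eta^{-2}\quad\mbox{in }\GO.
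\eeq

\begin{prop}\label{prop:r}
There is an absolute constant $A>0$ such that $|r|\lesssim e^{-A/\sqrt\eta}$ on $\p B_3$ and
\beq\label{rest}
|\nabla r(\Bx)|\lesssim\frac1{\rho^3}\exp\Big(-A\min\Big\{\frac\rho\eta,\frac1{\sqrt\eta}\Big\}\Big)\qquad\mbox{for }|\Bx|\le4.
\eeq
\end{prop}

\pf
Suppose first that $\rho\le\sqrt\eta/2$. Then $\sqrt\eta/2\le\Gs(\Bx)\le2\sqrt\eta$, so Lemma \ref{lem:key} applies to $r$ with $R=\rho/2$. Here $F=0$, and $S\lesssim\rho^{-2}+\eta^{-2}$ by \eqref{rough}. Thus
$$
\rho^{-1}|r(\Bx)|+|\nabla r(\Bx)|\lesssim\rho^{-3}\Big(1+\frac{\rho^2}{\eta^2}\Big)e^{-\rho/(64\eta)}\lesssim\rho^{-3}e^{-\rho/(128\eta)}.
$$
This gives \eqref{rest} in this range, with $A=1/1024$. It also gives $|r|\lesssim\eta^{-1}e^{-2A/\sqrt\eta}$ for $\rho=\sqrt\eta/4$. By the maximum principle the last bound holds for all $\rho\ge\sqrt\eta/4$, and in particular on $\p B_3$.

If $\rho\ge\sqrt\eta/2$, Lemma \ref{lem:bdry} with $R=\sqrt\eta/4$ now yields
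$$
|\nabla r(\Bx)|\lesssim\eta^{-3/2}e^{-2A/\sqrt\eta}\lesssim e^{-A/\sqrt\eta}.
$$
This implies \eqref{rest}, since $\rho\le5$ when $|\Bx|\le4$. \qed

\medskip
The next lemma gives part (i) of all three theorems.

\begin{lem}\label{lem:near}
If $|\Gl|+|\mu|\lesssim\eta^{-2}$, then there is an absolute constant $C_1>0$ such that $|\nabla u(\Bx)|\simeq\rho^{-3}$ for $0<\rho\le C_1\eta$.
\end{lem}

\pf
By \eqref{decom} and \eqref{rough}, the harmonic function $u-\Ba\cdot\nabla\Ncal_\Bp$ is $O(\eta^{-2})$ in $B_{\eta/3}(\Bp)\subset\GO$. So its gradient is $O(\eta^{-3})$ in $B_{\eta/6}(\Bp)$. The Hessian of $\Ncal_\Bp$ has eigenvalues $(4\pi\rho^3)^{-1}$ times $1,1,-2$, so $|\nabla(\Ba\cdot\nabla\Ncal_\Bp)|\simeq\rho^{-3}$. This term dominates when $\rho/\eta$ is small. \qed

\subsection{Estimates for $h$}

\begin{prop}\label{prop:h}
We have
\beq\label{hest}
\nabla h=2\Gs^{-2}\big(\Be_1+O(\Gs)\big)\quad\mbox{in }\GO\cap\ol{B_4},
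\qquad\mbox{and}\qquad \int_\GO|\nabla h|^2=4\pi L+O(1).
\eeq
\end{prop}

\pf
Let $\phi=(2+\Ge)x_1/\Gs^2$. By \eqref{geom}, $|\phi|<1$ in $\GO$ and $\phi=h$ on $\p\GO$. Differentiation gives
$$
\nabla\phi=\frac{(2+\Ge)\Be_1-2\phi\,\Bx}{\Gs^2},\qquad
\GD\phi=\frac{8|\Bx|^2-10\Gs^2}{\Gs^4}\,\phi.
$$
Apply Lemma \ref{lem:key} to $w=h-\phi$ with $R=\Gs(\Bx)/2$. We have $S\le2$, and $F\le40\Gs(\Bx)^{-2}$ because $\Gs\ge\Gs(\Bx)/2$ on $U$. Hence
$$
|\nabla h-\nabla\phi|\lesssim\Gs^{-1}e^{-1/(16\Gs)}+1\lesssim1\quad\mbox{in }\GO\cap\ol{B_4},
$$
and the first formula follows.

By symmetry and the divergence theorem in $\GO\cap\{x_1>0\}$,
$$
\int_\GO|\nabla h|^2=2\int_{\p D_2}\p_\nu h\,dS=2\int_{\{x_1=0\}}\p_1h\,dx_2dx_3.
$$
In the last integral the part $|\Bx|\ge4$ is $O(1)$ by \eqref{exterior}. By the first formula, the rest equals
$$
\int_0^4\Big(\frac{2}{\Ge+\Ge^2/4+t^2}+O(t^{-1})\Big)2\pi t\,dt=2\pi L+O(1).
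$$
This proves the second formula. \qed

\medskip
\noindent{\sl Proof of Theorem \ref{thm100}}.
Here $u=\Gl h+r$. If $\Ge$ is small and $\sqrt\eta\le L^{-1}$, then \eqref{coeff} and \eqref{hest} give
\beq\label{lambda}
\Gl=\frac{1+O(L^{-1})}{2\pi\eta L},\qquad\mbox{and so}\qquad 1\lesssim\Gl\lesssim\eta^{-2}.
\eeq
Let $A$ and $C_1$ be as in Proposition \ref{prop:r} and Lemma \ref{lem:near}. Take $C\le\min\{1,C_1,A/3\}$, to be decreased once more below. Put $C_0=C/4$, and take $\Ge_0$ so small that $L\ge1$, \eqref{lambda} holds, and
\beq\label{small}
\sqrt\eta\le\sqrt\Ge+|p|\le\frac{C}{2L}.
\eeq
Part (i) is then Lemma \ref{lem:near}.

In (ii) we have $\rho\le C^{-1}\eta L\le\sqrt\eta/2$ by \eqref{small}. So the minimum in \eqref{rest} is $\rho/\eta$, and $\Gs(\Bx)^2\simeq\eta$. The latter gives $\Gl|\nabla h|\lesssim(\eta^2L)^{-1}$, and (ii) follows.

Now let $\rho\ge C^{-1}\eta L$ and $|\Bx|\le4$. Both $\rho/\eta$ and $1/\sqrt\eta$ are at least $L/C\ge3L/A$, and $\rho\ge\Ge$. So \eqref{rest} gives $|\nabla r(\Bx)|\lesssim\Ge^{-3}e^{-3L}=1\lesssim\Gl/\Gs$. Together with \eqref{hest}, this shows that
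\beq\label{final}
\nabla u(\Bx)=2\Gl\Gs^{-2}\big(\Be_1+O(\Gs)\big),
\eeq
where the implied constant does not depend on $C$. In view of \eqref{lambda}, this proves \eqref{leading}, as well as (iv) for $|\Bx|\le4$. If also $\rho\le C$, then $\Gs(\Bx)\le\Gs(\Bp)+\rho\le2C$. We fix $C$ so small that the term $O(\Gs)$ in \eqref{final} then has length at most $1/2$, and obtain (iii).

Finally, $|u|\le\Gl+|r|\lesssim\Gl$ on $\p B_3$. So (iv) for $|\Bx|\ge4$ follows from \eqref{exterior}. \qed

\section{Proofs of Theorems \ref{thm010} and \ref{thm001}}

Since $\sqrt\Ge+|\Bp|\ge\sqrt\eta$, the exponential factor in \eqref{rest} is at most $E_A(\Bx)$, and so is $e^{-A/\sqrt\eta}$.

\medskip
\noindent{\sl Proof of Theorem \ref{thm010}}.
Here $u=r$, so (i) is Lemma \ref{lem:near}. For $|\Bx|\le4$, (ii) follows from \eqref{rest}. For $|\Bx|\ge4$, it follows from \eqref{exterior} and the bound on $\p B_3$ in Proposition \ref{prop:r}. \qed

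\medskip
\noindent{\sl Proof of Theorem \ref{thm001}}.
Here $u=\mu k+r$. Lemma \ref{lem:key}, applied to $w=1-k$ with $R=\Gs(\Bx)/2$, gives
\beq\label{kest}
|\nabla k(\Bx)|\lesssim\Gs^{-1}e^{-1/(16\Gs)}\lesssim\exp\Big(-\frac{1}{64(\sqrt\Ge+|\Bx|)}\Big)\qquad\mbox{for }|\Bx|\le4.
\eeq
By the maximum principle $k\ge|\Bx-\Bc_1|^{-1}$, so
$$
\int_\GO|\nabla k|^2=\int_{\p\GO}\p_\nu k\,dS=4\pi\lim_{|\Bx|\to\infty}|\Bx|k(\Bx)\ge4\pi.
$$
Thus $|\mu|\lesssim1$ by \eqref{coeff} and \eqref{kest}. Now (i) is Lemma \ref{lem:near}, and (ii) follows from \eqref{rest} and \eqref{kest}. Since $|u|\lesssim1$ on $\p B_3$, (iii) follows from \eqref{exterior}. \qed

\end{document}
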